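\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ed}{e.\!d.}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\AAA}{A}
\newcommand{\DA}{\mathrm A}
\newcommand{\DB}{\mathrm B}
\newcommand{\DC}{\mathrm C}
\newcommand{\DD}{\mathrm D}
\newcommand{\DE}{\mathrm E}
\newcommand{\DF}{\mathrm F}
\newcommand{\DG}{\mathrm G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Disjoint cycles and morphisms]{Disjoint cycles and morphisms to rational homogeneous varieties of any type}
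\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety with a nonconstant morphism to a rational homogeneous variety $X$ has effective good divisibility at most that of $X$, and that in case of equality maximal disjoint pairs pull back to maximal disjoint pairs. The inequality was known for $X$ of classical type. We then consider varieties homogeneous under the same simple group. We show that a nonconstant morphism $G/P\to G/Q$, with $Q$ maximal, is a natural projection followed by an isomorphism, unless it factors through a natural projection onto a projective space or an odd-dimensional quadric.
\end{abstract}
\maketitle

\section{Introduction}

We work over the complex numbers, and varieties are assumed to be irreducible. Let $M$ be a smooth projective variety, with Chow ring $\AAA^\bullet(M)$. Its {\it effective good divisibility} $\ed(M)$ is the largest integer $e$ such that two nonzero effective classes whose codimensions add up to at most $e$ always have nonzero product. This notion is due to Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1}, who adapted a definition of Pan \cite{Pan}.

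The invariant serves as an obstruction to the existence of morphisms. Tango \cite{Ta1} showed that, for $m>n$, every morphism from $\PP^m$ to a Grassmannian of subspaces of $\PP^n$ is constant, and Naldi and Occhetta \cite{NO} used $\ed$ to replace $\PP^m$ with any Grassmannian of subspaces of $\PP^m$. Mu\~noz, Occhetta and Sol\'a Conde then computed $\ed(X)$ for rational homogeneous varieties $X$ of classical type, and proved for these varieties that a morphism $M\to X$ is constant if $\ed(M)>\ed(X)$ \cite[Theorem 1.3]{MOS2}. Hu, Li and Liu \cite{HLL} computed $\ed(X)$ in all types (see Table \ref{tab:ed}), and also obtained the statement on morphisms for targets of classical type. Both proofs view the target as a variety of linear subspaces, and neither covers the exceptional groups.

For a connected Dynkin diagram $\cD$ and a nonempty set of nodes $R$, let $\cD(R)$ be the rational homogeneous variety obtained by marking $R$. Our first result removes the hypothesis on the type.

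\begin{theorem}\label{thm:1}
Let $\cD$ be any connected Dynkin diagram, and let $M$ be a smooth projective variety with $\ed(M)>\ed(\cD(R))$. Then every morphism $M\to\cD(R)$ is constant.
\end{theorem}

\begin{table}[h!]
\caption{The values of $\ed(\cD(r))$, from \cite{MOS2,HLL}.}\label{tab:ed}
\centering
\begin{tabular}{|c||l|}
\hline
$\cD$ & $\ed(\cD(r))$, for $r=1,2,\dots$\\\hline
$\DA_n$ & $n$\\\hline
$\DB_n,\DC_n$ & $2n-1$\\\hline
$\DD_n$ & $2n-3$ if $r=1,n-1,n$; \ $2n-2$ otherwise\\\hline
$\DE_6$ & $12,14,14,15,14,12$\\\hline
$\DE_7$ & $22,23,24,25,25,23,19$\\\hline
$\DE_8$ & $46,50,50,51,50,48,45,40$\\\hline
$\DF_4$ & $12,14,14,12$\\\hline
$\DG_2$ & $5,5$\\\hline
\end{tabular}
\end{table}

The identity map shows that the bound is optimal for every target. In the case of equality, the proof gives a condition on {\it maximal disjoint pairs}, that is, on pairs of effective zero divisors of least total codimension.

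\begin{theorem}\label{thm:2}
Let $M$ be a smooth projective variety with $\ed(M)=\ed(\cD(R))$, and let $\varphi:M\to\cD(R)$ be a nonconstant morphism. Then $\varphi^*$ sends every maximal disjoint pair in $\cD(R)$ to a maximal disjoint pair in $M$.
\end{theorem}

For Grassmannians of type $\DA$ this is implicit in the work of Occhetta and Tondelli \cite[Section 4]{OT}. As in \cite{MOS2}, we pull back two disjoint subvarieties of the target. The difficulty is that their general translates may miss the image of $M$. We show that maximality forces the existence of {\it special} translates that meet the image and are still disjoint. This argument does not depend on the type. Table \ref{tab:ed} is needed in the two theorems only when the image lies in a fiber of a natural projection.

A first consequence is the following.

\begin{corollary}\label{cor:sub}
Let $\cD'$ be a proper connected subdiagram of $\cD$. Then every morphism $\cD(R)\to\cD'(R')$ is constant.
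\end{corollary}

This is \cite[Corollary 1.4]{MOS2} when $\cD$ is of classical type, and \cite[Corollary 1.5]{HLL} when $\cD'$ is. Hu, Li and Liu expected it to hold in the remaining cases, which are the inclusions among $\DE_6$, $\DE_7$ and $\DE_8$.

It is then natural to ask what happens when $\cD'=\cD$. The two theorems above do not settle this, since the target may have larger divisibility than the source. By a different method we prove:

\begin{theorem}\label{thm:3}
Let $\cD$ be any connected Dynkin diagram, $r$ a node, and $\varphi:\cD(R)\to\cD(r)$ a nonconstant morphism. Then there is a node $s\in R$ such that $\varphi$ is the composition of the natural projection onto $\cD(s)$ and a finite morphism $\bar\varphi:\cD(s)\to\cD(r)$. Moreover $\bar\varphi$ is an isomorphism, unless $\cD$ is of type $\DA$, $\DB$ or $\DC$ and $\cD(s)$ is a projective space or an odd-dimensional quadric.
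\end{theorem}

\begin{corollary}\label{cor:exc}
If $\cD$ is of exceptional type, every nonconstant morphism $\cD(R')\to\cD(R)$ is a natural projection followed by an isomorphism.
\end{corollary}

When $\cD=\DA_n$ and $R$ is a single node, Theorem \ref{thm:3} is the main result of \cite{OT}. As in that paper, the point is to prove that $\bar\varphi$ is surjective, after which a theorem of Hwang and Mok applies. We do so by evaluating $\varphi^*$ on eigenvectors of Coxeter elements, which extends the use of roots of unity in Tango's study of morphisms from $\PP^n$ to $\DA_n(r)$ \cite{Ta2}. For self-maps we refer to \cite{PS} in the algebraic setting, and to \cite{Hof,DHZ} in the topological one.

The exceptions in Theorem \ref{thm:3} do occur. Examples are the endomorphisms of $\PP^n$, the double cover $\DB_2(1)\to\DB_2(2)=\PP^3$, and the inclusion of the quadric $\DB_3(1)$ in the quadric $\DB_3(3)$. We do not classify the morphisms defined on these sources.

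\section{Preliminaries}

\subsection{Notation: homogeneous varieties}\label{ssec:not}
Let $G$ be a simple algebraic group with Dynkin diagram $\cD$, rank $n$, Weyl group $W$ and Coxeter number $h$. The nodes are numbered as in \cite{Bou}. We write $\cD(R)=G/P$, where $P$ is the standard parabolic subgroup whose Levi factor has as simple roots the nodes outside $R$.

For $r\in R$ we denote by $\pi_r:\cD(R)\to\cD(r)$ the natural projection. These maps embed $\cD(R)$ in $\prod_{r\in R}\cD(r)$. A fiber of $\pi_r$ is a product of varieties $\cD'(R')$, where $\cD'$ is a connected component of $\cD\setminus\{r\}$.

\begin{remark}\label{rem:small}
By counting roots one sees that the varieties $\cD(R)$ of dimension smaller than $h$ are $\DA_n(1)$, $\DA_n(n)$, $\DB_n(1)$, $\DC_n(1)$, and the varieties of Picard number one of types $\DB_2=\DC_2$ and $\DG_2$. Every $\cD(R)$ that is a projective space appears in this list.
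\end{remark}

\begin{theorem}[{\cite[Main Theorem]{HM}}]\label{thm:HM}
A surjective morphism from a rational homogeneous variety of Picard number one onto a smooth projective variety of positive dimension is an isomorphism, unless the target is a projective space.
\end{theorem}

\subsection{Effective good divisibility}

\begin{definition}[\cite{MOS2}]
Two nonzero effective classes $x\in\AAA^i(M)$, $y\in\AAA^j(M)$ form a {\it maximal disjoint pair}, or {\it md-pair}, if $xy=0$ and $i+j=\ed(M)+1$.
\end{definition}

If $\Sigma_1,\Sigma_2\subset M$ are disjoint nonempty closed subvarieties, then by definition
\begin{equation}\label{eq:disj}
\ed(M)+1\le\codim\Sigma_1+\codim\Sigma_2 .
\end{equation}

\begin{remark}\label{rem:Kl}
Let $X=G/P$. By Kleiman's theorem \cite[Theorems 1.7 and 1.23]{EH}, products of effective classes on $X$ are effective, and so are their pullbacks to a smooth projective variety. Moreover $[\Sigma_1]\cdot[\Sigma_2]=0$ if and only if the open set $\{g\in G\mid\Sigma_1\cap g\Sigma_2=\emptyset\}$ is nonempty. If two effective cycles on $X$ form an md-pair, then so do any component of the first and any component of the second.
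\end{remark}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HLL}}]\label{thm:HLL}
The numbers $\ed(\cD(r))$ are those of Table \ref{tab:ed}, and $\ed(\cD(R))=\min_{r\in R}\ed(\cD(r))$.
\end{theorem}

We will only use the following consequence.

\begin{corollary}\label{cor:gap}
If $\cD'$ is a proper connected subdiagram of $\cD$, then $\ed(\cD'(R'))<\ed(\cD(R))$ for all nonempty $R'$ and $R$.
\end{corollary}

\begin{proof}
For $\cD=\DA_n$, $\DB_n/\DC_n$, $\DD_n$, $\DE_6$, $\DE_7$, $\DE_8$, $\DF_4$, $\DG_2$, the left-hand side is at most $n-1$, $2n-3$, $2n-4$, $8$, $15$, $25$, $5$, $1$, respectively. The right-hand side is at least $n$, $2n-1$, $2n-3$, $12$, $19$, $40$, $12$, $5$.
\end{proof}

\section{Morphisms to rational homogeneous varieties}\label{sec:mor}

In this section $X=G/P=\cD(R)$. For a closed subvariety $\Sigma\subset X$ we denote by $\wt\Sigma$ its inverse image in $G$, which is irreducible because $P$ is connected. Note that
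\begin{equation}\label{eq:meet}
\Sigma_1\cap g\Sigma_2\ne\emptyset\iff g\in\wt\Sigma_1\wt\Sigma_2^{-1}.
\end{equation}

\subsection{Translates of a maximal disjoint pair}

\begin{proposition}\label{prop:key}
Let $\Sigma_1,\Sigma_2\subset X$ be closed subvarieties whose classes form an md-pair. Let $Y\subset X$ be a closed subvariety such that $\dim\pi_r(Y)>0$ for all $r\in R$. Then there exist $g_1,g_2\in G$ such that $g_1\Sigma_1$ and $g_2\Sigma_2$ are disjoint and both meet $Y$.
\end{proposition}

\begin{proof}
The set $N:=\wt Y^{-1}\wt Y\subset G$ is irreducible, contains $P$, and satisfies $NP=N$. Hence the closure of $\wt\Sigma_1N$ is equal to $\wt\Sigma$, for a closed subvariety $\Sigma\subset X$ containing $\Sigma_1$.

We claim that $\Sigma\neq\Sigma_1$. Otherwise every $g\in N$ satisfies $\wt\Sigma_1g\subset\wt\Sigma_1$, and equality holds for dimension reasons. So $N$ lies in the closed subgroup
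\[P':=\{g\in G\mid\wt\Sigma_1g=\wt\Sigma_1\}\supset P.\]
This subgroup is proper, since $\Sigma_1\ne X$. The inclusion $N\subset P'$ says that $Y$ is contained in a fiber of $G/P\to G/P'$, hence in a fiber of some $\pi_r$, contrary to the hypothesis.

By the claim, $\codim\Sigma+\codim\Sigma_2\le\ed(X)$. Therefore $\Sigma$ meets every translate of $\Sigma_2$, and (\ref{eq:meet}) gives $\wt\Sigma\,\wt\Sigma_2^{-1}=G$. It follows that $\wt\Sigma_1N\wt\Sigma_2^{-1}$ is dense in $G$. By Remark \ref{rem:Kl} it contains an element $g$ with $\Sigma_1\cap g\Sigma_2=\emptyset$. Write
\[g=x_1y_1^{-1}y_2x_2^{-1},\qquad x_i\in\wt\Sigma_i,\quad y_i\in\wt Y,\]
and set $g_i:=y_ix_i^{-1}$. Then $g_i\Sigma_i$ contains the point $y_iP$ of $Y$. Since $g=g_1^{-1}g_2$, the two translates are disjoint.
\end{proof}

The inverse image of a special translate need not represent the pullback class, but its codimension can only be smaller than expected.

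\begin{lemma}\label{lem:excess}
Let $\varphi:M\to X$ be a morphism from a smooth projective variety, and let $\Sigma\subset X$ be a closed subvariety. Then
\[T(\Sigma):=\{g\in G\mid\varphi^{-1}(g\Sigma)\ne\emptyset\}\]
is closed and irreducible. If $\epsilon(\Sigma)$ is its codimension in $G$, then $\varphi^{-1}(g\Sigma)$ has pure codimension $\codim\Sigma-\epsilon(\Sigma)$ for general $g\in T(\Sigma)$. If $\epsilon(\Sigma)=0$, then $\varphi^*[\Sigma]\ne0$.
\end{lemma}

\begin{proof}
The set $I=\{(x,g)\in M\times G\mid\varphi(x)\in g\Sigma\}$ is a locally trivial bundle over $M$ with fiber $\wt\Sigma^{-1}$. So it is irreducible, of dimension $\dim M+\dim G-\codim\Sigma$. The projection $I\to G$ is proper, with image $T(\Sigma)$ and fibers $\varphi^{-1}(g\Sigma)$. This gives the first two assertions. If $T(\Sigma)=G$, then by Kleiman's theorem $\varphi^*[\Sigma]$ is the class of a general fiber, which is nonempty.
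\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Let $\varphi:M\to X$ be nonconstant, with image $Y$. We must show that $\ed(M)\le\ed(X)$, and that in case of equality $\varphi^*$ preserves md-pairs.

\medskip
\noindent{\bf Case 1.} $\dim\pi_r(Y)>0$ for all $r\in R$.

\medskip
Note that this always holds if $R$ is a single node. Let $\Sigma_1,\Sigma_2$ be subvarieties whose classes form an md-pair. The condition $g_1\Sigma_1\cap g_2\Sigma_2=\emptyset$ defines an open subset of the variety $T(\Sigma_1)\times T(\Sigma_2)$, which is nonempty by Proposition \ref{prop:key}. For general $(g_1,g_2)$ in it, the sets $\varphi^{-1}(g_i\Sigma_i)$ are nonempty, disjoint, and of the codimensions given by Lemma \ref{lem:excess}. Then (\ref{eq:disj}) yields
\[\ed(M)\le\ed(X)-\epsilon(\Sigma_1)-\epsilon(\Sigma_2)\le\ed(X).\]
If $\ed(M)=\ed(X)$, then $\epsilon(\Sigma_1)=\epsilon(\Sigma_2)=0$. The classes $\varphi^*[\Sigma_i]$ are then effective and nonzero, and their product vanishes, so they form an md-pair. By Remark \ref{rem:Kl} the same follows for every md-pair in $X$.

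\medskip
\noindent{\bf Case 2.} $Y$ lies in a fiber of some $\pi_r$.

\medskip
By the description of the fibers in Section \ref{ssec:not}, there is a nonconstant morphism $M\to\cD'(s)$, for some proper connected subdiagram $\cD'$ and some node $s$. Case 1 and Corollary \ref{cor:gap} give $\ed(M)\le\ed(\cD'(s))<\ed(X)$. \qed

\medskip
Corollary \ref{cor:sub} now follows from Theorem \ref{thm:1} and Corollary \ref{cor:gap}.

\section{Zero loci of Weyl group invariants}\label{sec:inv}

This section contains the invariant theory needed for Theorem \ref{thm:3}. We assume that $n\ge3$.

\subsection{The cones $Z_k$}
Let $V$ be a Cartan subalgebra and $S=\C[V]$, so that weights are linear forms on $V$. Let $F_1,\dots,F_n$ be basic invariants of $W$, of degrees $d_1\le\dots\le d_{n-1}<d_n=h$.

Fix a Coxeter element $c$. It does not have the eigenvalue $1$, and it has an eigenvector $\zeta$ with eigenvalue $\xi:=e^{2\pi i/h}$ that lies on no reflecting hyperplane \cite[3.16--3.19]{Hum}. From $F_i(\zeta)=\xi^{d_i}F_i(\zeta)$ we get $F_i(\zeta)=0$ for $i<n$. We scale $F_n$ so that $F_n(\zeta)=1$. For $1\le k\le n$ set
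\[Z_k:=\{F_1=\dots=F_{n-k}=0\}\subset V.\]

\begin{lemma}\label{lem:Zk}
Let $\Gamma\subset W$ be a subgroup. The coordinate ring of $Z_k/\Gamma$ is the reduced ring $S^\Gamma/(F_1,\dots,F_{n-k})$. The map
\[(F_{n-k+1},\dots,F_n):Z_k/\Gamma\to\C^k\]
is finite, and surjective on each irreducible component. It is \'etale over $(0,\dots,0,1)$, with fiber $W\zeta/\Gamma$.
\end{lemma}

\begin{proof}
The map $V\to V/W$ is finite and flat, and it is \'etale along the free orbit $W\zeta$. By base change, the scheme defined by $F_1,\dots,F_{n-k}$ is finite, flat and generically \'etale over $\C^k$, hence reduced. This proves the statement for trivial $\Gamma$. The general case follows by taking invariants.
\end{proof}

\begin{notation}\label{not:comp}
Let $\lambda$ be a weight, with stabilizer $W_\lambda$. We identify $W\zeta/W_\lambda$ with the orbit $W\lambda$ by sending $w\zeta$ to $w^{-1}\lambda$. In this way the weights in $W\lambda$ become smooth points of $Z_k/W_\lambda$. The function $\lambda$ takes the value $\mu(\zeta)$ at the point $\mu$, and multiplication by $\xi$ sends $\mu$ to $c^{-1}\mu$.

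Let $Z$ be the unique irreducible component of $Z_2$ through $\zeta$, and let $W'\subset W$ be its stabilizer. Then $Z\cap W\zeta=W'\zeta$. The component of $Z_2/W_\lambda$ through $\mu=w^{-1}\lambda$ is the image of $wZ$, and we denote it by $K_\mu$. The weights lying on $K_\mu$ form the orbit $W'\mu$, and $w$ induces a finite birational map $Z/W'_\mu\to K_\mu$.
\end{notation}

\begin{lemma}\label{lem:vertex}
Every orbit $W\lambda$ contains a weight $\mu_0$ such that $\mu(\zeta)\ne\mu_0(\zeta)$ for all $\mu\in W\lambda\setminus\{\mu_0\}$.
\end{lemma}

\begin{proof}
For a suitable $t\in\C$ the real vector $v=\operatorname{Re}(t\zeta)$ lies in an open Weyl chamber. The function $\mu\mapsto\mu(v)=\operatorname{Re}(t\mu(\zeta))$ attains its maximum on $W\lambda$ only at the weight that is dominant for this chamber.
\end{proof}

\begin{notation}\label{not:D}
In type $\DD_n$ we put $m=n-1$ and use the standard coordinates $x_1,\dots,x_n$. The basic invariants are $x_1\cdots x_n$ and the first $m$ elementary symmetric functions of the $x_i^2$. We take
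\[c(x_1,\dots,x_n)=(x_2,\dots,x_m,-x_1,-x_n),\qquad\zeta=(1,\xi,\dots,\xi^{m-1},0).\]
\end{notation}

\subsection{Normality}

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a finite complex reflection group acting on $U$, and identify $U/\Gamma$ with an affine space by means of basic invariants. Assume that $q:U\to U/\Gamma$ is unramified outside a hypersurface $\{\delta=0\}$. If $L$ is a coordinate subspace on which $\delta$ is nonzero and squarefree, then $q^{-1}(L)$ is normal and irreducible.
\end{lemma}

\begin{proof}
The cone $q^{-1}(L)$ is a complete intersection, and it is smooth where $\delta\ne0$. Near a general point of a component of $L\cap\{\delta=0\}$ there are analytic coordinates $w_1=\delta,w_2,\dots$ such that $L$ is defined by the vanishing of some $w_i$ with $i\ge2$. Near a point above it, $q$ has the form $(z_1,z_2,\dots)\mapsto(z_1^a,z_2,\dots)$, so $q^{-1}(L)$ is smooth there. By Serre's criterion $q^{-1}(L)$ is normal. Being a cone it is connected, hence irreducible.
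\end{proof}

\begin{proposition}\label{prop:cones}
The following statements hold.
\begin{enumerate}
\item In types $\DA_n,\DB_n,\DC_n,\DE_7$, the cone $Z_2$ is normal and irreducible.
\item In type $\DD_n$ with $n\ge5$, the group $W'$ acts faithfully on $\{x_n=0\}$ as the Weyl group of $\DB_m$, and $Z$ is the cone $Z_2$ of that group.
\item In types $\DF_4,\DE_6,\DE_8$, the cones $Z_3$ and $Z$ are normal and irreducible. Moreover $Z$ lies in a subspace $U$ with $V=U\oplus\overline U$, on which $W'$ acts faithfully as the Shephard--Todd group $G_8$, $G_{25}$, $G_{32}$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta\in S^W$ be the product of all the roots. We first apply Lemma \ref{lem:normal} to $V\to V/W$, with $L=Z_k/W$.

In type $\DA_n$, the restriction of $\delta$ to $Z_2/W$ is, up to sign, the discriminant of $y^{n+1}+t_2y+t_1$. This is a combination of $t_2^{n+1}$ and $t_1^n$ with nonzero coefficients, so it is squarefree. In types $\DB_n$ and $\DC_n$ we get a multiple of $t_1$ times the discriminant of $y^n+t_2y+t_1$, which is again squarefree. This proves (1) in the classical cases. In type $\DD_n$ with $n\geq 5$, the equations of $Z_2$ are $x_1\cdots x_n$ and the first $m-2$ elementary symmetric functions of the $x_i^2$. So $Z_2$ is the union of $n$ copies of the cone of type $\DB_m$, one in each coordinate hyperplane, and (2) follows.

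In type $\DE_n$ we use Brieskorn's theorem (\cite{Bri}, \cite[8.7]{Slo}). It identifies $V/W$, with its grading, with the base of the semiuniversal deformation of
\[x^3+y^4,\qquad x^3+xy^3,\qquad x^3+y^5\qquad(n=6,7,8),\]
in such a way that $\{\delta=0\}$ parametrizes the singular fibers. The three parameters of largest degree are, in decreasing order, the coefficients $t_1,t_2,t_3$ of $1,y,x$. Since $\delta$ has degree $nh$ and $\delta(\zeta)\ne0$, it is, up to a constant, monic of degree $n$ in $t_1$. So $\delta|_L$ is squarefree as soon as one polynomial parametrized by $L$ has $n$ distinct critical values.

For $t_2\ne0$, the critical points of $x^3+xy^3+t_2y$ are given by $y^7=-t_2^2/3$ and $x=-t_2/(3y^2)$. The seven critical values $7t_2y/9$ are distinct, which completes the proof of (1). For $l=4,5$, the critical values of $x^3+t_3x+y^l+t_2y$ are the sums of one of the two critical values of $x^3+t_3x$ and one of the $l-1$ critical values of $y^l+t_2y$. These sums are distinct for general $t_2,t_3$. Hence $Z_3$ is normal and irreducible in types $\DE_6$ and $\DE_8$. In type $\DF_4$ it is a quadric cone of rank four.

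It remains to describe $Z$ in (3). Set $e=4$ for $\DF_4$, and $e=3$ for $\DE_6$ and $\DE_8$. Let $U$ be the eigenspace of $c^{h/e}$ containing $\zeta$, and let $\Gamma$ be the centralizer of $c^{h/e}$. By \cite[Theorem 4.2]{Spr}, $\Gamma$ acts faithfully on $U$ as a reflection group. Its basic invariants are the restrictions of the $F_i$ with $e\mid d_i$, while the other $F_i$ vanish on $U$. The degrees are
\[(8,12),\qquad(6,9,12),\qquad(12,18,24,30),\]
and the groups are $G_8,G_{25},G_{32}$ (see \cite[Section 5]{Spr}, \cite{LT}). In each case $\dim U=n/2$, so $V=U\oplus\overline U$.

For $\DF_4$ we have $Z_2\cap U=U$. For $\DE_6$ and $\DE_8$, the subspace $U/\Gamma\subset V/W$ parametrizes the polynomials $x^3+g(y)$, with $g$ monic of degree $l$ and without a term in $y^{l-1}$. Thus $U\to U/\Gamma$ is unramified where the discriminant of $g$ does not vanish. This discriminant is squarefree on the plane $g=y^l+t_2y+t_1$, so $Z_2\cap U$ is a normal irreducible surface by Lemma \ref{lem:normal}. In all three cases we conclude that $Z=Z_2\cap U$. Finally $W'\zeta=U\cap W\zeta=\Gamma\zeta$, so $W'=\Gamma$.
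\end{proof}

\begin{remark}\label{rem:ST}
We recall from \cite{LT} that $G_8,G_{25},G_{32}$ are irreducible, and are generated by reflections of order $4,3,3$, respectively. The group $G_8$ has order $96$. The group $G_{25}\cong3^{1+2}\rtimes\mathrm{SL}_2(\mathbb F_3)$ has order $648$, and its Sylow $2$-subgroups are quaternion groups of order $8$.
\end{remark}

\section{Proof of Theorem \ref{thm:3}}\label{sec:same}

Let $X=\cD(r)$, and let $\omega$ be the $r$-th fundamental weight, viewed as an ample class on $X$. Given a nonconstant $\varphi:\cD(R)\to X$, the nef class $\lambda:=\varphi^*\omega$ is a nonzero dominant weight. If $R_0\subset R$ is its support, then $\varphi$ contracts the fibers of $\cD(R)\to\cD(R_0)$ and induces a finite morphism on $\cD(R_0)$. So we may assume that $\varphi:M=\cD(R)\to X$ is finite. We will prove:

\begin{proposition}\label{prop:main}
If $\dim M\ge h$, then $M$ has Picard number one and $\dim M=\dim X$.
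\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $\dim M\ge h$, then $\varphi$ is surjective by Proposition \ref{prop:main}, and $X$ is not a projective space by Remark \ref{rem:small}. Hence $\varphi$ is an isomorphism by Theorem \ref{thm:HM}. If $\dim M<h$, then $M$ is listed in Remark \ref{rem:small}. These are the exceptions in the statement, apart from type $\DG_2$. In that type $\dim M=\dim X=5$ and $X\not\cong\PP^5$, so Theorem \ref{thm:HM} applies again.
\end{proof}

Until the end of Section \ref{ssec:D} we assume that $\dim M\ge h$. Then $\dim X\ge h$, and so $n\ge3$.

\subsection{A map between orbits of weights}
By Borel's theorem \cite{Bor},
\[\AAA^\bullet(M)\otimes\C=S^{W_\lambda}/(F_1,\dots,F_n),\qquad\AAA^\bullet(X)\otimes\C=S^{W_\omega}/(F_1,\dots,F_n).\]
Since $S^{W_\omega}$ is a polynomial ring, $\varphi^*$ lifts to a graded homomorphism $\Psi:S^{W_\omega}\to S^{W_\lambda}$. Let $\psi:V/W_\lambda\to V/W_\omega$ be the corresponding $\C^*$-equivariant morphism.

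Each $\Psi(F_i)$ lies in the ideal generated by the $F_j$ with $d_j\le d_i$. Suppose that $d_{n-k}<d_{n-k+1}<\dots<d_n$. Then $\psi$ maps $Z_k/W_\lambda$ to $Z_k/W_\omega$, and there is a constant $a_k$ with
\[\Psi(F_{n-k+1})=a_kF_{n-k+1}\quad\text{on }Z_k.\]
Thus $a_1$ is always defined, $a_2$ is defined unless $\cD=\DD_4$, and $a_3$ is defined in the exceptional types.

If $a_1$ were zero, $\psi$ would map $Z_1/W_\lambda$ to the origin. Then $\lambda=\Psi(\omega)$ would vanish on $W\zeta$, which spans $V$. Hence $a_1\ne0$. After composing $\psi$ with the action of a scalar $\kappa\in\C^*$, we may assume that
\[a_1=1,\qquad\Psi(\omega)=\kappa\lambda.\]
Now $\psi$ maps $W\zeta/W_\lambda$ to $W\zeta/W_\omega$. With Notation \ref{not:comp}, this is a map $\tau:W\lambda\to W\omega$ such that
\begin{equation}\label{eq:tau}
\tau(c\mu)=c\,\tau(\mu),\qquad\tau(\mu)(\zeta)=\kappa\,\mu(\zeta).
\end{equation}
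Let $\mu_0\in W\lambda$ be as in Lemma \ref{lem:vertex}, and put $\nu_0:=\tau(\mu_0)$. The second equation gives
\begin{equation}\label{eq:one}
\tau^{-1}(\nu_0)=\{\mu_0\}.
\end{equation}

\begin{lemma}\label{lem:finite}
Assume that $a_1,\dots,a_k$ are defined and nonzero.
\begin{enumerate}
\item The map $\psi$ sends each irreducible component $K$ of $Z_k/W_\lambda$ finitely onto a component $K'$ of $Z_k/W_\omega$. Every weight on $K'$ has exactly $\deg(K\to K')$ preimages under $\tau$ on $K$.
\item If $Z_k$ is normal and irreducible, then $\varphi^*$ is an isomorphism over $\C$. In particular the conclusion of Proposition \ref{prop:main} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z_k/W_\lambda$, the functions $\Psi(F_i)$ with $i>n-k$ generate the same ideal as the $F_i$ with $i>n-k$. So only the origin is mapped to the origin, and the equivariant map $\psi$ is finite on $Z_k/W_\lambda$. As all components have dimension $k$, each is mapped onto a component.

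In the same way, the ideal $(F_{n-k+1},\dots,F_{n-1},F_n-1)$ pulls back to the ideal with the same generators. By Lemma \ref{lem:Zk} these ideals define the reduced sets of smooth points $W\omega$ and $W\lambda$. Hence $\psi$ is \'etale over $W\omega$, with inverse image $W\lambda$. This proves (1).

Under the hypothesis of (2), the map $Z_k/W_\lambda\to Z_k/W_\omega$ has degree one by (1) and (\ref{eq:one}). It is finite and its target is normal, so it is an isomorphism. Dividing both coordinate rings by $(F_{n-k+1},\dots,F_n)$ we get the assertion.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $a_2=0$, then for every $\mu\in W\lambda$ there are $t\in\C$ and $u\in S$ such that $\mu^h=tF_n+uF_{n-1}$ on $Z$.
\end{lemma}

\begin{proof}
In this case $\psi$ maps $Z_2/W_\lambda$ into $Z_1/W_\omega$. The components of the latter are images of lines, and on each of them $\omega^h$ is a constant multiple of $F_n$. Write $\mu=w^{-1}\lambda$. The irreducible cone $wZ$ is mapped into one component, so on $wZ$ the function $\lambda^h$ is a constant multiple of $\Psi(F_n)$. Since $\Psi(F_n)\equiv F_n$ modulo $F_{n-1}$ on $Z_2$, it remains to translate by $w$.
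\end{proof}

\subsection{Types $\DA_n$, $\DB_n$, $\DC_n$ and $\DE_7$}\label{ssec:ABC}
Here $Z=Z_2$ is normal, by Proposition \ref{prop:cones}. If $a_2=0$, then Lemmas \ref{lem:degenerate} and \ref{lem:Zk} give $\lambda^h\in(F_1,\dots,F_n)$. Since $\lambda$ is ample on $M$, this means that $\dim M<h$, against our assumption. So $a_2\neq0$, and Proposition \ref{prop:main} follows from Lemma \ref{lem:finite} (2).

\subsection{Types $\DF_4$, $\DE_6$ and $\DE_8$}\ 

\medskip
\noindent{\bf Step 1.} We have $a_2\ne0$.

\medskip
Assume that $a_2=0$, and choose $\mu\in W\lambda$ with $\mu(\zeta)\ne0$. By Lemma \ref{lem:degenerate}, $|\mu(z)|$ is constant for $z\in W'\zeta$. Let $\sigma\in W'$ act on $U$ as a reflection whose nontrivial eigenvalue $\eta$ has order at least three. We claim that $\mu|_U$ is an eigenvector of $\sigma$. This is clear if $\mu$ vanishes on the $\eta$-eigenline, so assume that it does not.

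Write $z\in W'\zeta$ as $z_0+z_1$, with $\sigma z=z_0+\eta z_1$. We have $z_1\ne0$, because $z$ has trivial stabilizer, and so $\mu(z_1)\neq0$. The number $|\mu(z_0)+\eta^j\mu(z_1)|$ does not depend on $j$. A point equidistant from three points of a circle is its center, hence $\mu(z_0)=0$. As $W'\zeta$ spans $U$, the form $\mu$ vanishes on the hyperplane of $U$ fixed by $\sigma$, which proves the claim.

By Remark \ref{rem:ST}, such reflections generate $W'$, and $W'$ is irreducible on $U$. This contradicts the claim.

\medskip
If $a_3\neq0$ we conclude by Lemma \ref{lem:finite} (2) and Proposition \ref{prop:cones}. So assume that $a_3=0$.

\medskip
\noindent{\bf Step 2.} The variety $M$ is $\DF_4(1)$, $\DF_4(4)$, $\DE_6(1)$ or $\DE_6(6)$, and $|W'\nu_0|=|W\lambda|$.

\medskip
Since $a_3=0$, the irreducible cone $Z_3/W_\lambda$ is mapped into $Z_2/W_\omega$, hence into the component $K_{\nu_0}$. By Lemma \ref{lem:finite} (1), every component of $Z_2/W_\lambda$ maps onto $K_{\nu_0}$ and contains a preimage of $\nu_0$. In view of (\ref{eq:one}), the cone $Z_2/W_\lambda$ is irreducible and maps birationally onto $K_{\nu_0}$. In particular $|W'\nu_0|=|W\lambda|$.

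As $Z_3/W_\lambda$ is normal, $\psi$ lifts to a map from $Z_3/W_\lambda$ to the normalization of $K_{\nu_0}$. The restriction of this lift to $Z_2/W_\lambda$ is finite and birational, hence an isomorphism. We thus get a $\C^*$-equivariant retraction
\[\rho:Z_3/W_\lambda\to Z_2/W_\lambda.\]
For a homogeneous function $f$ on $Z_3/W_\lambda$, the difference $f-f\circ\rho$ is divisible by $F_{n-2}$. So it vanishes if $\deg f<d_{n-2}$. Since $\rho$ is not the identity, $W_\lambda$ must have a basic invariant of degree at least $d_{n-2}$.

For $\DF_4,\DE_6,\DE_8$ we have $d_{n-2}=6,8,20$. The only proper connected subdiagrams whose Coxeter number is that large are $\DB_3,\DC_3\subset\DF_4$ and $\DD_5\subset\DE_6$. This gives the four varieties listed.

\medskip
\noindent{\bf Step 3.} We have $\dim X=\dim M$.

\medskip
In type $\DF_4$ the group $W'_{\nu_0}$ has order $96/24=4$. It fixes the linear form $\nu_0|_U$, which is nonzero because $V=U\oplus\overline U$. So it acts faithfully on the line $\ker\nu_0|_U$, and it is cyclic. Hence $W_\omega$ contains an element of order four. This excludes $W_\omega\cong\mathfrak S_2\times\mathfrak S_3$, so $r\in\{1,4\}$ and $\dim X=15=\dim M$.

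In type $\DE_6$ the group $W'_{\nu_0}$ has order $648/27=24$. By Remark \ref{rem:ST}, $W_\omega$ contains a quaternion group, which has six elements of order four. For $r\ne1,6$, the group $W_\omega$ is $\mathfrak S_6$, $\mathfrak S_2\times\mathfrak S_5$ or $\mathfrak S_2\times\mathfrak S_3\times\mathfrak S_3$. A Sylow $2$-subgroup of any of these is elementary abelian, or the product of $\mathfrak S_2$ and a dihedral group of order eight. It has at most four elements of order four. Hence $r\in\{1,6\}$ and $\dim X=16=\dim M$.

\subsection{Type $\DD_n$}\label{ssec:D}
We use Notation \ref{not:D}. The vectors fixed by $c^2$ are those of the form
\begin{equation}\label{eq:fixed}
(a,-a,a,\dots,-a,a,b)\ \text{ if $m$ is odd},\qquad(0,\dots,0,b)\ \text{ if $m$ is even}.
\end{equation}
By (\ref{eq:tau}), if $W\lambda$ contains such a vector, then so does $W\omega$.

Suppose first that $n=4$. If $r\ne2$, then $\dim X=6$, and $M$ is one of the three six-dimensional quadrics. If $r=2$, then $\dim M\le9$. Up to triality, either $R=\{2\}$, as desired, or $R\subset\{3,4\}$. In the latter case $\lambda=(a,a,a,b)$ is conjugate to $(a,-a,a,-b)$. This is impossible, because $W\omega$ is the set of roots and no root has the form (\ref{eq:fixed}).

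For $n\ge5$ we will need the following lemma, whose proof follows the method of \cite{Ta2}.

\begin{lemma}\label{lem:spinor}
If $m\ge5$ is odd, every morphism from a smooth quadric $Q$ of dimension $2m-1$ to the spinor variety $\DD_{m+1}(m+1)\cong\DB_m(m)$ is constant.
\end{lemma}

\begin{proof}
Let $f$ be a nonconstant morphism, and let $\cS$ be the tautological bundle of rank $m$ on $\DB_m(m)$. We have $\AAA^\bullet(Q)\otimes\Q=\Q[H]/(H^{2m})$, with $H$ ample. Write $c_j(f^*\cS^\vee)=e_jH^j$. The $e_j$ are nonnegative rational numbers, and $e_1>0$. Put $p(t)=\sum e_jt^j$. The relation $c(\cS)c(\cS^\vee)=1$ gives
\[p(t)p(-t)=1-e_m^2t^{2m}.\]
As $p$ is not constant, $\gamma:=e_m^{1/m}$ is positive. The real polynomial $p(t/\gamma)$ is monic, has constant term one, and has all its roots on the unit circle. So it is palindromic, and $\gamma^{m-2}=e_{m-1}/e_1$. Since $\gamma^m$ is rational too and $m$ is odd, $\gamma$ is rational. Rescaling $H$, we may assume that $\gamma=1$. Then $p$ has integer coefficients and $e_j=e_{m-j}$. From $e_1^2=2e_2$ we get $e_1\ge2$.

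For $1\le j\le m-1$, the class $(e_j^2-e_{j-1}e_{j+1})H^{2j}$ is the pullback of the class of the Schubert variety $\Omega_j\subset\DA_{2m}(m)$ with partition $(2^j)$. For $j=m-1$ the coefficient is $e_1^2-e_2>0$, so the general translate of $\Omega_{m-1}$ meets $f(Q)$. The same is then true for each $\Omega_j\supset\Omega_{m-1}$, and thus $e_j^2>e_{j-1}e_{j+1}$ for all $j$ in this range. Setting $l=(m-1)/2$ and using $e_l=e_{l+1}$, we obtain
\[2\le e_1<e_2<\dots<e_l,\qquad l\ge2.\]

Let $\xi=e^{\pi i/m}$. The imaginary part of $p(\xi)$ is positive, so $p(-\xi)=0$. Both $-\xi$ and $\xi^2$ are primitive $m$-th roots of unity, hence $p(\xi^2)=0$. On the other hand, put $b_0=2$ and $b_j=e_j$ for $1\le j\le l$. Summation by parts gives
\[p(\xi^2)=\sum_{j=-l}^{l}b_{|j|}\cos\frac{2\pi j}{m}=-\sum_{j=1}^l(b_j-b_{j-1})\frac{\sin((2j-1)\pi/m)}{\sin(\pi/m)}<0,\]
a contradiction.
\end{proof}

Let now $n\ge5$. We identify $W'$ with the Weyl group of $\DB_m$, and write $\bar\mu$ for the restriction of a weight $\mu$ to $\{x_n=0\}$.

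\medskip
\noindent{\bf Case 1.} $a_2=0$.

\medskip
Let $\mu\in W\lambda$. By Lemma \ref{lem:degenerate} and Proposition \ref{prop:cones} (2), $\bar\mu^{2m}$ lies in the ideal generated by the basic invariants of $\DB_m$. If $\bar\mu\ne0$, its dominant conjugate is then ample on a variety of type $\DB_m$ of dimension less than $2m$. That variety is $\DB_m(1)$, so $\bar\mu$ has only one nonzero coordinate. As $\mu$ is arbitrary, the same holds for $\lambda$, and $M$ is the quadric $\DD_n(1)$.

Now $W\lambda$ contains a vector of the form (\ref{eq:fixed}), and hence so does $W\omega$. Thus either $r=1$, or $m$ is odd and $X$ is a spinor variety. The second possibility is excluded by Lemma \ref{lem:spinor}, applied to a smooth hyperplane section of $M$. So $X=M$.

\medskip
\noindent{\bf Case 2.} $a_2\ne0$.

\medskip
Let $\mu\in W\lambda$ and $\nu=\tau(\mu)$. By Lemma \ref{lem:finite} (1), $\tau$ maps $W'\mu$ onto $W'\nu$ with fibers of constant size. By (\ref{eq:tau}), the two functions
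\[g\mapsto\kappa\,(g\bar\mu)(\zeta),\qquad g\mapsto(g\bar\nu)(\zeta)\]
on $W'$ take each value the same number of times. We deduce that
\begin{equation}\label{eq:count}
|\kappa|\,\|\bar\mu\|=\|\bar\nu\|,\qquad|W'_{\bar\mu}|=|W'_{\bar\nu}|.
\end{equation}
The first equality holds because $\sum_g|(g\bar\mu)(\zeta)|^2$ is a nonzero $W'$-invariant quadratic form in $\bar\mu$. The second holds because, by Lemma \ref{lem:vertex} for $\DB_m$, the order of the stabilizer is the least number of times that a value is attained.

Suppose that $\lambda$ has a zero coordinate. Then $\|\bar\mu\|$ takes at least two values on $W\lambda$. On $W\omega$, the number $\|\bar\nu\|$ takes two values if $r\le n-2$, and one value otherwise. By (\ref{eq:count}) we have $r\le n-2$, and $\lambda$ is a multiple of $x_1+\dots+x_s$ for some $s\le m$. Moreover, if $\bar\mu$ has $s$ (respectively $s-1$) nonzero coordinates, then $\bar\nu$ has $r$ (respectively $r-1$). The stabilizer of $x_1+\dots+x_j$ in the Weyl group of $\DB_m$ has order $o_j=2^{m-j}j!\,(m-j)!$. So $o_s=o_r$ and $o_{s-1}=o_{r-1}$. The ratio $o_j/o_{j-1}=j/(2(m-j+1))$ is strictly increasing in $j$. Hence $s=r$, and $M=X$.

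Suppose finally that $\lambda$ has no zero coordinate. Then $W'_{\bar\mu}$ is a product of symmetric groups, generated by reflections in roots $x_i\pm x_j$ with $i,j\le m$. These fix $x_n$, so $W'_{\bar\mu}=W'_\mu$. The map $K_\mu\to K_\nu$ has degree $|W'_\nu|/|W'_\mu|$. Passing to normalizations we get finite equivariant maps
\[Z/W'_{\bar\mu}\longrightarrow Z/W'_\nu\longrightarrow Z/W'_{\bar\nu}.\]
By (\ref{eq:count}) the composition has degree one, so it is an isomorphism. Comparing Hilbert series, we see that $W'_{\bar\mu}$ and $W'_{\bar\nu}$ have the same degrees as reflection groups on $\C^m$.

Let $j\ge1$ be the number of nonzero coordinates of $\bar\nu$. The degrees of $W'_{\bar\nu}$ are $1,2,\dots,j$ and $2,4,\dots,2(m-j)$. The degree $1$ occurs only once, so $W'_{\bar\mu}\cong\mathfrak S_m$, with degrees $1,2,\dots,m$. As $m\ge4$, this forces $j=m$, so $X$ is a spinor variety. Since $W'_{\bar\mu}\cong\mathfrak S_m$ for every $\mu$, all the coordinates of $\lambda$ have the same absolute value, and $M$ is a spinor variety too.

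This completes the proof of Proposition \ref{prop:main}. \qed

\subsection{Targets of higher Picard number}

\begin{proof}[Proof of Corollary \ref{cor:exc}]
Let $\varphi:\cD(R')\to\cD(R)$ be nonconstant. By Corollary \ref{cor:sub} its image lies in no fiber of any $\pi_r$. So Theorem \ref{thm:3} gives, for each $r\in R$, a node $s(r)\in R'$ and an isomorphism $\sigma_r:\cD(s(r))\to\cD(r)$ such that $\pi_r\circ\varphi=\sigma_r\circ\pi_{s(r)}$. It follows that $\varphi$ is the projection onto $\cD(s(R))$ followed by a closed embedding. It is enough to show that $s$ is the restriction of an automorphism of $\cD$, for then $\dim\cD(s(R))=\dim\cD(R)$.

If $\cD\ne\DE_6$, the varieties $\cD(r)$ are distinguished by their dimension and index, so $s(r)=r$. Let $\cD=\DE_6$. By \cite{Dem}, each $\sigma_r$ is induced by an automorphism $\theta_r$ of $G$. We have to show that $\theta:=\theta_{r'}\theta_r^{-1}$ is inner for all $r\ne r'$ in $R$. Letting $\theta$ act on the complete flag manifold $G/B$, we have
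\begin{equation}\label{eq:inc}
(\pi_r(x),\pi_{r'}(\theta x))\in\cD(\{r,r'\})\quad\text{for all }x\in G/B.
\end{equation}
This condition on $\theta$ is closed, and invariant under conjugation by $G$.

Assume that $\theta$ is outer, and let $\iota$ be the pinned diagram involution. By \cite[Theorem 7.2]{St}, $\theta$ preserves a Borel subgroup. After conjugation it is therefore the product of $\iota$ and the inner automorphism given by some $b\in B$. Conjugating by the one-parameter subgroup given by the sum of the positive coroots, and passing to the limit, we may assume that $b$ lies in the maximal torus. Applying (\ref{eq:inc}) to the torus-fixed point $wB$, we then get, for the fundamental weights,
\[\langle w\omega_r,\iota w\iota\,\omega_{r'}\rangle=\langle\omega_r,\omega_{r'}\rangle\quad\text{for all }w\in W.\]
By Schur's lemma, the average of $w^{-1}\iota w$ over $W$ is the scalar $\operatorname{tr}(\iota)/6=1/3$. Hence $\langle\omega_r,\iota\omega_{r'}\rangle=3\langle\omega_r,\omega_{r'}\rangle$. But the inverse Cartan matrix of $\DE_6$ \cite[Planche V]{Bou} shows that $0<\langle\omega_r,\iota\omega_{r'}\rangle\le2\langle\omega_r,\omega_{r'}\rangle$ for all $r,r'$, a contradiction.
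\end{proof}

\end{document}
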